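\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Zp{{\mathbb{Z}_p}}
\newcommand\T{\mathbf{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gp{\mathfrak{p}}
\newcommand\ga{\mathfrak{a}}
\newcommand\ord{\mathrm{ord}}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\lsem{\llbracket}
\newcommand\rsem{\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}
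\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumption*}{Assumption}

\title[The Gorenstein criterion at exceptional Eisenstein primes]{A short proof of the Gorenstein criterion at exceptional Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F80, 11R23, 13H10.}
\keywords{Hecke algebras, Eisenstein series, Hida theory, canonical modules}

\begin{document}

\begin{abstract}
Let $K$ be an imaginary quadratic field in which $p$ splits. Maksoud has shown that the ordinary cuspidal Hecke algebra at the weight $1$ Eisenstein series of $K$ is Gorenstein, and then a complete intersection, exactly when the primes above $p$ generate the $p$-part of the class group. We give a short proof, based on a count of the relations in a canonical module and on an Atkin--Lehner operator. It needs no deformation ring, congruence number or $p$-adic $L$-function. We then recover Maksoud's rank-$1$ criterion and $R=\T$ theorem.
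\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gorenstein Hecke algebras at Eisenstein primes}
Mazur \cite{mazur} proved that the Hecke algebra of weight $2$ and prime level is Gorenstein at its Eisenstein primes, by studying the torsion of the modular Jacobian. Maksoud \cite{maksoud} recently found that, for exceptional Eisenstein series of weight $1$, the same property is governed by a class group. His proof goes through a modularity theorem. In this paper we read the result directly from the cohomology of modular curves.

\subsection{The setting in weight $1$}
Let $p$ be an odd prime and $\chi$ an odd primitive Dirichlet character of conductor $N\geq3$. We view $\chi$ as $p$-adic and put $\cO=\Zp[\chi]$ and $\Lambda=\cO\lsem X\rsem$. Our standing hypotheses are those of \cite{maksoud}.

\begin{assumption*}
We have $p\nmid N\cdot\#(\Z/N\Z)^\times$ and $\chi(p)=1$.
\end{assumption*}

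The weight $1$ Eisenstein series
\[f=\sum_{n\geq1}\ \sum_{d\mid n,\ p\nmid d}\chi(d)\,q^n\]
is then an ordinary $p$-adic cusp form. Let $\T$ be the corresponding local factor of Hida's cuspidal Hecke algebra of tame level $N$ over $\Lambda$, normalized so that $X=(1+p)^{k-1}-1$ in weight $k$. The Hecke algebra in weight $1$ is $\T_1=\T/X\T$.

Let $K$ be the field cut out by $\chi$. We write $A_K$ for the $p$-part of its class group, and $A'_K$ for $A_K$ modulo the classes of the primes above $p$. The $\chi^{\pm1}$-components of $A'_K\otimes\cO$ are denoted by $A'_K[\chi^{\pm1}]$, and similarly for $A_K$.

\subsection{The main theorem}
Our purpose is to give a new proof of the following result, for every odd $p$.

\begin{theorem}[{\cite[Theorem 1.3.1]{maksoud}}]\label{thm:main}
Suppose that $\chi$ is quadratic.
\begin{enumerate}
\item If $A'_K=0$, then $\T_1\simeq\Zp\lsem x,y\rsem/(g_1,g_2)$ with $g_i(0,0)=0$. Thus $\T_1$ is a complete intersection, and in particular it is Gorenstein.
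\item If $A'_K\neq0$, then $\T_1$ is not Gorenstein.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{sec:galois}--\ref{sec:structure}.

\subsection{Rank $1$ and modularity}
In \S\ref{sec:complements}, which is not needed for Theorem \ref{thm:main}, we recover two further theorems of \cite{maksoud}. Here $\chi$ need not be quadratic. Put $\lambda=\log_p/\log_p(1+p)$, where $\log_p(p)=0$. For $\varphi=\chi^{\pm1}$, let $u_\varphi$ generate the $\varphi$-component of $\cO_K[1/p]^\times\otimes\cO$, which is free of rank $1$. Set
\[\cL_\varphi=-\frac{\lambda(u_{\varphi^{-1}})}{\ord_p(u_{\varphi^{-1}})},\qquad c_f=(\cL_\chi+\cL_{\chi^{-1}})\,L(\chi,0)\,L(\chi^{-1},0).\]

\begin{theorem}[{\cite[Theorem 1.4.1]{maksoud}}]\label{thm:rank}
The equality $\T_1=\cO$ holds if and only if $c_f\in\cO^\times$.
\end{theorem}

Let $R^\ord$ be the minimal ordinary deformation ring, whose definition is recalled in \S\ref{sec:modularity}. Let $\pi_1\colon\T_1\to\cO$ be the system of eigenvalues of $f$.

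\begin{theorem}[{\cite[Theorem 3.3.2]{maksoud}}]\label{thm:RT}
Suppose that $A'_K[\chi]=A'_K[\chi^{-1}]=0$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\chi$ is quadratic;
\item[(b)] $\lambda(u_\chi)$ or $\lambda(u_{\chi^{-1}})$ is a unit;
\item[(c)] $c_f$ generates the congruence ideal $\pi_1(\Ann(\ker\pi_1))$.
\end{enumerate}
Then $R^\ord\simeq\T$, and this ring is a complete intersection.
\end{theorem}

We do not revisit the other results of \cite{maksoud}, such as those on the Coleman--Greenberg conjecture and on exceptional zeros.

\subsection{Overview of the proof}

\subsubsection{The earlier argument}
In \cite{maksoud}, part (1) of Theorem \ref{thm:main} is deduced from $R^\ord=\T$, which is proved by the Wiles--Lenstra criterion. The tangent space is computed with Gross--Stark units. The congruence number is computed from the \'etaleness of the eigencurve at $f$ \cite{BDP}, the description of the congruence ideal of a CM family by Katz's $p$-adic $L$-function \cite[Theorem 4.20]{BSTW}, and the $p$-adic Kronecker limit formula. Part (2) is deduced from the structure of the eigencurve at irregular CM points \cite{BD}. Our proof of Theorem \ref{thm:main} uses none of these results.

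\subsubsection{An indecomposable module with a symmetry}
Besides class field theory and basic Hida theory, we use the ordinary filtration $0\to F\to H\to\Omega\to0$ of the cohomology of the modular tower. Here $F$ is free of rank $1$ over $\T$ and $\Omega$ is the canonical module. This sequence exists whether or not $\T$ is Gorenstein, and it does not involve class groups. Let $\tau$ be complex conjugation, and consider
\[Q=H/(F+\tau F)=Q^+\oplus Q^-,\]
decomposed under $\tau$. For quadratic $\chi$, an Atkin--Lehner operator exchanges $Q^+$ and $Q^-$. So $Q$ vanishes as soon as it is indecomposable.

If $A'_K=0$, then $Q$ is torsion and $\T$ has two generators over $\Lambda$. A count of relations shows that $Q$ is then indecomposable. Hence $Q=0$ and $\Omega$ is cyclic. Conversely, if $\T$ is Gorenstein, then $Q$ is cyclic, and again $Q=0$. This forces the Hecke eigenvalues of the universal CM family to generate its whole coefficient ring, which is impossible when $A'_K\neq0$.

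\subsubsection{Sources of the ideas}
The use of the ordinary filtration to test Gorensteinness goes back to Mazur \cite{mazur}; see \cite{wiese,BMP} for non-$p$-distinguished cases and \cite[\S3.5]{maksoud} for the present one. The equality $H=F\oplus\tau F$ is in the spirit of \cite{BSTW}, where the lattice of a single CM family is compared with an induced lattice by means of zeta elements. Cokernels of maps from a ring to its canonical module are the subject of the theory of almost Gorenstein rings \cite{GTT}.

The argument of \S\ref{sec:generic} is Ribet's method, in the form used in \cite{BC,DDP} and \cite[Lemma 2.7.1]{maksoud}; we give it in full. In \S\ref{sec:complements}, the reciprocity computation follows \cite{DDP,BDP,maksoud}, and the use of both Eisenstein families through $f$ is taken from \cite[\S3.2]{maksoud}. What is new here is the argument of \S\ref{sec:structure}.

\subsection*{Notation}
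Fix an embedding $\overline\Q\subset\overline\Q_p$. It determines a prime $\gp_K$ of $K$ and a decomposition group $G_p\subset G_K\subset G_\Q$. Choose an inertia element $\gamma\in G_p$ and a lift $\phi\in G_p$ of the arithmetic Frobenius with $\chi_\cyc(\gamma)=1+p$ and $\chi_\cyc(\phi)=1$. Put $\kappa=\lambda\circ\chi_\cyc\colon G_\Q\to\Zp$ and $\varepsilon=(1+X)^\kappa$.

We write $\gm$ for the maximal ideal of $\T$, and $\gp$ for the kernel of the map $\T\to\cO$ attached to $f$. A module is called \emph{indecomposable} if it is not a direct sum of two nonzero submodules; the zero module is allowed.

\section{Galois representations and their lattices}\label{sec:galois}

\subsection{The ordinary cohomology of modular curves}
Let $H$ be the $\gm$-component of the ordinary part of $\varprojlim_r \mathrm{H}^1_{\text{\'et}}(X_1(Np^r)_{\overline\Q},\cO)$, with the conventions of \cite{cais}. We twist its Galois action by $\chi\varepsilon$, so that traces are computed at arithmetic Frobenius elements, and we call the resulting action $\rho$. The following facts are standard \cite{hida86,hidabook,wiles88,carayol}.

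\begin{enumerate}
\item[(H1)] The algebra $\T$ is finite and free over $\Lambda$. It is generated over $\Lambda$ by the $T_\ell$ for $\ell\nmid Np$ and the $U_q$ for $q\mid Np$. It is reduced, because $\chi$ has conductor $N$.
\item[(H2)] Let $\cK=\T\otimes_\Lambda\Frac(\Lambda)$. Then $H\otimes_\T\cK$ is free of rank $2$ over $\cK$, and is irreducible over each field factor of $\cK$. The representation $\rho$ is unramified outside $Np$ and has determinant $\chi\varepsilon$. Its trace is $\T$-valued, with $\tr\rho(\Frob_\ell)=T_\ell$.
\item[(H3)] At a prime $q\mid N$, the restriction of $\rho$ to a decomposition group is $\delta_1\oplus\chi\delta_2$, with $\delta_i$ unramified and $\delta_1(\Frob_q)=U_q$.
\end{enumerate}

In particular $\tr\rho\equiv1+\chi$ and $U_p\equiv1$ modulo $\gp$, and $\rho_{|G_K}$ is unramified outside $p$. If $\sigma$ is an inertia element at $q\mid N$ with $\chi(\sigma)\neq1$, then $1-\chi(\sigma)\in\cO^\times$, and (H3) gives
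\begin{equation}\label{eq:Uq}
(1-\chi(\sigma))\,U_q=\tr\rho(\sigma\Frob_q)-\chi(\sigma)\tr\rho(\Frob_q).
\end{equation}
Consequently,
\begin{equation}\label{eq:generation}
\text{$\T$ is generated over $\Lambda$ by $U_p$ and the values of $\tr\rho$.}
\end{equation}

Let $\delta\colon G_p\to\T^\times$ be the unramified character with $\delta(\phi)=U_p$.

\begin{theorem}[Mazur--Wiles, Ohta, Cais]\label{thm:ES}
There is an exact sequence of $\T[G_p]$-modules
\[0\to F\to H\to\Omega\to0,\]
with $F\simeq\T$ and $\Omega\simeq\Hom_\Lambda(\T,\Lambda)$ as $\T$-modules. The group $G_p$ acts by $\varepsilon\delta^{-1}$ on $F$ and by $\delta$ on $\Omega$.
\end{theorem}
\begin{proof}
This originates in \cite{MW86,ohta}. For a version including $p=3$, see \cite[Corollary 1.2.5, Theorem 1.2.6 and Corollary 1.2.7]{cais}. The hypotheses there are that $p>2$, that $Np>4$, and that the weight $2$ diamond action of $\mu_{p-1}\subset\Z_p^\times$ is nontrivial. They hold here, since our nebentype in weight $2$ is $\chi\omega^{-1}$, with $\omega$ the Teichm\"uller character.

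The quotient is identified there with the module of $\Lambda$-adic cusp forms, which is $\Hom_\Lambda(\T,\Lambda)$ by Hida's duality. The isomorphisms are stated over $W(\overline\F_p)$. This suffices, because finite modules over a noetherian local ring are isomorphic if they become so over a faithfully flat local extension.
\end{proof}

Recall that $\T$ is Cohen--Macaulay of dimension $2$ with canonical module $\Omega$, and is Gorenstein if and only if $\Omega$ is cyclic \cite[Theorem 3.3.7]{BH}. Fix a generator $v$ of $F$ and put
\[H_0=F+\tau F,\qquad Q=H/H_0=\Omega/\T\,\tau v.\]
The involution $\tau$ acts $\T$-linearly on $H$ and $Q$. We denote its eigenspaces by $H^\pm$ and $Q^\pm$.

\begin{lemma}\label{lem:AL}
If $\chi$ is quadratic, then $H$ has a $\Lambda$-linear automorphism $w$ such that $\rho(g)w=\chi(g)\,w\rho(g)$ for all $g\in G_\Q$.
\end{lemma}
\begin{proof}
Let $w$ be the Atkin--Lehner automorphism at $N$ of $X_1(Np^r)$, attached to a primitive $N$-th root of unity $\zeta$. It divides an elliptic curve by its level $N$ subgroup and pushes forward the level $p^r$ structure. So it is compatible with varying $r$ and commutes with the diamond operators at $p$.

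We use the usual relations \cite{AL}, \cite[\S6]{gross90}. Conjugation by $w$ inverts the diamond operators $\langle\cdot\rangle_N$ at $N$, and multiplies $T_\ell$ and $U_p$ by $\langle\ell\rangle_N^{\pm1}$ and $\langle p\rangle_N^{\pm1}$. An element $g\in G_\Q$ with $g\zeta=\zeta^m$ conjugates $w$ into $\langle m\rangle_N^{\pm1}w$. The signs depend on conventions, and do not matter because $\chi=\chi^{-1}$.

Thus $w$ preserves the part of the cohomology where $\langle\cdot\rangle_N=\chi$. On this part it satisfies the required identity, commutes with $U_p$, and conjugates $T_\ell$ into $\chi(\ell)T_\ell$. Now $\chi(\ell)(1+\chi(\ell))=1+\chi(\ell)$, and by \eqref{eq:Uq} the residual eigenvalues of the $T_\ell$ determine those of the $U_q$ for $q\mid N$. Hence $w$ preserves the $\gm$-component.
\end{proof}

\subsection{Generators of the Hecke algebra}\label{sec:generic}
In this paragraph $\chi$ need not be quadratic. Write $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with respect to $H=H^-\oplus H^+$. As $\det\rho(\tau)=-1$, both summands have generic rank $1$. So $a(g)$ and $d(g)$ are the scalars
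\[a(g)=\tfrac12\big(\tr\rho(g)-\tr\rho(g\tau)\big),\qquad d(g)=\tfrac12\big(\tr\rho(g)+\tr\rho(g\tau)\big).\]
They lie in $\T$, and $a\equiv\chi$, $d\equiv1$ modulo $\gp$. Define three elements of $\gp$ by
\[s=a(\gamma)-1,\qquad t=d(\gamma)-1,\qquad z=\delta(\phi)-1.\]
Since $\tr\rho(\gamma)=2+X$, we have $s+t=X$.

Let $B_p\subseteq B\subseteq\Hom_\T(H^+,H^-)$ be the $\T$-spans of $b(G_p)$ and $b(G_\Q)$. Define $C_p\subseteq C$ in the same way from $c$.

\begin{lemma}\label{lem:ribet}
The $\cO$-modules $B/(B_p+\gp B)$ and $C/(C_p+\gp C)$ are quotients of $A'_K[\chi]$ and $A'_K[\chi^{-1}]$ respectively.
\end{lemma}
\begin{proof}
In $M=B/(B_p+\gp B)$ we have $b(gh)=\chi(g)b(h)+b(g)$. Hence $b\colon G_K\to M$ is a homomorphism, and $b(ghg^{-1})=\chi(g)b(h)$ for $g\in G_\Q$ and $h\in G_K$. It is unramified outside $p$, and it kills $G_p$ and therefore all conjugates of $G_p$. By class field theory it induces a map $A'_K[\chi]\to M$. This map is onto, since for every $g\in G_\Q$ the element $\tau g\tau g^{-1}$ lies in $G_K$ and has image $-2b(g)$. For $C$, apply the same argument to the cocycle $\chi^{-1}c$.
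\end{proof}

\begin{proposition}\label{prop:generators}
Suppose that $A'_K[\chi]=A'_K[\chi^{-1}]=0$.
\begin{enumerate}
\item The module $H_0$ is $G_\Q$-stable and free of rank $2$ over $\T$, and $Q$ is a torsion $\Lambda$-module.
\item We have $\gp=(s,t,z)$. In particular, $x\mapsto t$ and $y\mapsto z$ define a surjection $\Lambda\lsem x,y\rsem\to\T$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Lemma \ref{lem:ribet} and Nakayama's lemma give $B=B_p$ and $C=C_p$. The $\T$-algebra generated by $\rho(\tau)$ and $\rho(G_p)$ contains the projectors onto $H^\pm$. It therefore contains $B_p$ and $C_p$, and so all of $\rho(G_\Q)$.

Now $H_0$ is stable under $\tau$. It is also stable under $G_p$, because it contains $F$ and $G_p$ acts on $H/F$ by scalars. Hence it is stable under $G_\Q$. It is nonzero over each factor of $\cK$, so irreducibility gives $H_0\otimes\cK=H\otimes\cK$. Thus $Q$ is torsion and $(v,\tau v)$ is a basis of $H_0$.

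(2) The components $v^-,v^+$ of $v$ also form a basis of $H_0$. In this basis $b$ and $c$ take values in $\T$. On $H_0/F$ we have $v^-=-v^+$, and $G_p$ acts by $\delta$. Therefore
\begin{equation}\label{eq:local}
b=d-\delta,\qquad c=a-\delta\qquad\text{on $G_p$.}
\end{equation}
It follows that $B=B_p$ and $C=C_p$ lie in $\gp$. Hence $a\chi^{-1}$ and $d$ become characters modulo $\gp^2$, with values in the pro-$p$ group $1+\gp/\gp^2$. They are unramified outside $p$ by (H3), so they factor through the cyclotomic $\Zp$-extension of $\Q$. This means that
\begin{equation}\label{eq:diagonal}
a\equiv\chi\cdot(1+s\kappa),\qquad d\equiv1+t\kappa\pmod{\gp^2}.
\end{equation}
By \eqref{eq:generation}, the ideal $\gp$ is generated by $X$, $z$ and the values of $a-\chi$ and $d-1$. So $s,t,z$ generate $\gp/\gp^2$, and hence $\gp$. Finally $\gm=(p,X,t,z)$, which gives the surjection.
\end{proof}

\section{Structure of the Hecke algebra}\label{sec:structure}

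\subsection{Two lemmas on indecomposability}
The first lemma is pure commutative algebra. Its second part is a well-known theorem of Serre.

\begin{lemma}\label{lem:algebra}
Let $P$ be a regular local ring, and let $T=P/J$ be Cohen--Macaulay of codimension $2$, with canonical module $\Omega_T$.
\begin{enumerate}
\item If $e\in\Omega_T$ and the support of $\Omega_T/Te$ has codimension at least $3$ in $\Spec P$, then $\Omega_T/Te$ is indecomposable.
\item If $\Omega_T$ is cyclic, then $J$ is generated by two elements.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Auslander--Buchsbaum formula and a count of ranks, the minimal free resolution of $T$ has the form
\[0\to P^n\to P^{n+1}\to P\to T\to0.\]
Dualizing it gives a presentation $P^{n+1}\to P^n\to\Omega_T\to0$ of $\Omega_T=\Ext_P^2(T,P)$, with entries in the maximal ideal. If $\Omega_T$ is cyclic, then $n=1$, which proves (2).

For a finitely generated $P$-module $M$ with minimal presentation $P^{r}\to P^{m}\to M\to0$, put $\defi(M)=r-m$. This number is additive in direct sums. In any other presentation, the relations outnumber the generators by at least $\defi(M)$. As $\Omega_T/Te$ has a presentation with $n$ generators and $n+2$ relations,
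\[\defi(\Omega_T/Te)\leq2.\]

On the other hand, let $M\neq0$ have support of codimension at least $3$. Then $r\geq m\geq1$, and the support is cut out by the maximal minors of an $m\times r$ matrix. By the classical bound on heights of determinantal ideals \cite[Theorem 13.10]{matsumura}, its codimension is at most $r-m+1$. Hence $\defi(M)\geq2$. A direct sum of two such modules has $\defi\geq4$, which proves (1).
\end{proof}

For the rest of this section, $\chi$ is quadratic, so that $\cO=\Zp$.

\begin{lemma}\label{lem:symmetry}
If the $\T$-module $Q$ is indecomposable, then $Q=0$.
\end{lemma}
\begin{proof}
The element $\gamma$ acts by $1+X$ on $F$ and trivially on the free $\Lambda$-module $\Omega$. So $F$ is the kernel of $\rho(\gamma)-(1+X)$. The automorphism $w$ of Lemma \ref{lem:AL} commutes with $\gamma$ and anticommutes with $\tau$. It therefore preserves $F$ and $\tau F$, and induces a bijection $Q^+\to Q^-$. Since $Q=Q^+\oplus Q^-$ is indecomposable, one summand is zero, and hence both are.
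\end{proof}

\subsection{Gorensteinness}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $P=\Lambda\lsem x,y\rsem$, a regular local ring of dimension $4$. By Proposition \ref{prop:generators}, $\T=P/J$ is a Cohen--Macaulay quotient of codimension $2$, and $Q=\Omega/\T\,\tau v$ has dimension at most $1$. So $Q$ is indecomposable by Lemma \ref{lem:algebra}(1), and $Q=0$ by Lemma \ref{lem:symmetry}. Thus $\Omega$ is cyclic, and $J$ has two generators by Lemma \ref{lem:algebra}(2).

Setting $X=0$ gives $\T_1\simeq\Zp\lsem x,y\rsem/(g_1,g_2)$. This ring has dimension $1$, so it is a complete intersection. The map $\pi_1\colon\T_1\to\Zp$ kills the images of $x$ and $y$, and therefore $g_i(0,0)=0$.
\end{proof}

\subsection{Failure of Gorensteinness}
Let $Z$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $\gp_K$. Let $\nu\colon G_K\to\Zp\lsem Z\rsem^\times$ be the tautological character, and put $\nu^\tau(g)=\nu(\tau g\tau)$. Note that $\nu^\tau(\gamma)=1$. As $\cO_K^\times$ is finite, class field theory shows that $\gamma$ generates an open subgroup of $Z$ isomorphic to $\Zp$. So $\Zp\lsem Z\rsem$ is a free $\Lambda$-module via $1+X\mapsto\nu(\gamma)$.

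The theta series $\sum_{\gp_K\nmid\ga}\nu(\ga)q^{\mathbf N\ga}$ is an ordinary family of cuspidal eigenforms of tame level $N$, congruent to $f$ \cite[\S7.6]{hidabook}. It defines a $\Lambda$-algebra map
\[\Theta\colon\T\to\Zp\lsem Z\rsem,\qquad\Theta(\tr\rho)=\tr\Ind_{G_K}^{G_\Q}\nu,\qquad\Theta(U_p)=\nu^\tau(\phi).\]

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $\T_1$ is Gorenstein. Then so is $\T$, because $X$ is not a zero divisor. Hence $\Omega$ and its quotient $Q$ are cyclic. A cyclic module over a local ring is indecomposable, so $Q=0$ by Lemma \ref{lem:symmetry}. Thus $v$ and $\tau v$ generate $H$, and they form a basis since $H$ has generic rank $2$.

We claim that $\Theta$ is surjective. In the basis $(v,\tau v)$ we have
\[\rho(\tau)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\rho(\gamma)=\begin{pmatrix}1+X&\mu\\0&1\end{pmatrix}\]
for some $\mu\in\T$. As $\mu=\tr\rho(\gamma\tau)$ and $\gamma\tau\notin G_K$, we have $\Theta(\mu)=0$. Let $g\in G_K$, and let $\alpha,\beta\in\T$ be the entries of the first column of $\rho(g)$. Then
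\[\tr\rho(\gamma g)-\tr\rho(g)=X\alpha+\mu\beta.\]
Applying $\Theta$ gives $X\nu(g)=X\Theta(\alpha)$. So $\nu(g)=\Theta(\alpha)$, and the claim follows.

Now suppose that $A'_K\neq0$. Choose a nonzero homomorphism $\psi\colon A'_K\to\F_p$ and view it on $G_K$. It kills $G_p$, and $\psi^\tau=-\psi$ because $\tau$ inverts ideal classes. The rule $\nu(g)\mapsto1+\psi(g)\epsilon$ defines a surjection $\Zp\lsem Z\rsem\to\F_p[\epsilon]/(\epsilon^2)$. Its composite with $\Theta$ sends $X$ to $0$, $U_p$ to $1$, and every value of $\tr\rho$ to $2$ or $0$. By \eqref{eq:generation}, the composite has image $\F_p$. This contradicts the surjectivity of $\Theta$.
\end{proof}

\section{The cotangent space and modularity}\label{sec:complements}
We again allow any $\chi$, and write $\sim$ for equality up to a $p$-adic unit.

\subsection{Computation of the cotangent space}
Put
\[\lambda_\pm=\lambda(u_{\chi^{\pm1}}),\qquad o_\pm=\ord_p(u_{\chi^{\pm1}}),\qquad h_\pm=p^{\length A'_K[\chi^{\pm1}]},\]
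and $\Delta=\lambda_+o_-+\lambda_-o_+$. All of these lie in $\cO$. For $\varphi=\chi^{\pm1}$, let $\zeta_\varphi\in\Lambda$ be the power series with $\zeta_\varphi((1+p)^{k-1}-1)=L_p(\varphi\omega,1-k)$. We use two classical results:
\begin{itemize}
\item $\length A_K[\varphi^{-1}]=\length\cO/(L(\varphi,0))$ \cite[Theorem 2, p.~216]{MW84};
\item $\zeta_\varphi(0)=0$ and $\zeta_\varphi'(0)\sim\cL_\varphi L(\varphi,0)\neq0$ \cite{FG,gross81}.
\end{itemize}
Taking divisors of $p$-units identifies the kernel of $A_K[\chi^{\pm1}]\to A'_K[\chi^{\pm1}]$ with $\cO/(o_\pm)$. Hence $L(\chi^{\mp1},0)\sim o_\pm h_\pm$, and
\begin{equation}\label{eq:values}
c_f\sim\Delta h_+h_-,\qquad\zeta'_{\chi^{\mp1}}(0)\sim\lambda_\pm h_\pm\neq0.
\end{equation}

\begin{lemma}\label{lem:relations}
The elements
\[r_+=\lambda_+t+o_+z,\qquad r_-=\lambda_-s+o_-z\]
are torsion in the $\cO$-module $\gp/\gp^2$. They are zero there if $h_+=h_-=1$.
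\end{lemma}
\begin{proof}
Suppose first that $h_+=h_-=1$, and use the basis $(v^-,v^+)$. As in Lemma \ref{lem:ribet}, the entry $b$ defines a homomorphism $G_K\to\gp/\gp^2$. It is unramified outside $p$, and conjugation acts on it through $\chi$. Global reciprocity gives $\sum_{\mathfrak q\mid p}b(\rec_{\mathfrak q}u)=0$ for every $p$-unit $u$ of $K$.

Extend this identity $\cO$-linearly and take $u=u_\chi$. By equivariance all terms of the sum are equal, and their number $[K:\Q]$ is prime to $p$. So the term at $\gp_K$ vanishes. The local reciprocity map sends $p$ to $\phi$ and $1+p$ to $\gamma^{-1}$, whence
\[-\lambda_+b(\gamma)+o_+b(\phi)=0.\]
By \eqref{eq:local} and \eqref{eq:diagonal}, $b(\gamma)=t$ and $b(\phi)=-z$ in $\gp/\gp^2$. Thus $r_+=0$. The entry $c$ gives $r_-=0$ in the same way.

In general, localize at $\gp$. This inverts $p$, so the finite modules of Lemma \ref{lem:ribet} vanish, and $B=B_p$ and $C=C_p$ over $\T_\gp$. These equalities were the only use of the hypothesis, both here and in the proof of Proposition \ref{prop:generators}. Hence $r_\pm=0$ in $(\gp/\gp^2)[1/p]$.
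\end{proof}

\begin{lemma}\label{lem:eisenstein}
There are $\cO$-linear maps $e_\pm\colon\gp/\gp^2\to\cO/(\lambda_\pm h_\pm)$ with
\[e_-\colon(s,t,z)\mapsto(1,0,0),\qquad e_+\colon(s,t,z)\mapsto(0,1,0).\]
\end{lemma}
\begin{proof}
Let $I\subset\T$ be generated by $z$ and the values of $\tr\rho-1-\chi\varepsilon$. It contains $t$, and by \eqref{eq:generation} we have $\T/I=\Lambda/\ga$ for some ideal $\ga$.

Let $k=1+(p-1)p^m$ and $X_k=(1+p)^{k-1}-1$. Consider the Eisenstein series of weight $k$ and level $N$ with $n$-th coefficient $\sum_{j\mid n}\chi(j)j^{k-1}$. Since $\chi$ is primitive, its constant term at each cusp is zero or a unit multiple of $L(\chi,1-k)\sim\zeta_\chi(X_k)$. Modulo $\zeta_\chi(X_k)$ it is therefore a cuspidal eigenform in the sense of Katz. Such a form lifts to a cusp form over $\cO$, since $k\geq2$ and $N>1$; this follows by induction from the mod $p$ case \cite[Lemma 1.9]{edixhoven}.

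The eigenvalues of the ordinary stabilization thus define a map $\T/I\to\cO/(\zeta_\chi(X_k))$ sending $X$ to $X_k$. Hence $\zeta_\chi(X_k)$ divides $\xi(X_k)$ for every $\xi\in\ga$. Letting $m\to\infty$, we find that $\xi(0)=0$ and that $\zeta_\chi'(0)$ divides $\xi'(0)$. By \eqref{eq:values}, we obtain a $\Lambda$-algebra map $\T\to\Lambda/(X^2,\lambda_-h_-X)$. It sends $\gp$ into $(X)$ and $(s,t,z)$ to $(X,0,0)$. The coefficient of $X$ is the map $e_-$.

For $e_+$, use the trace $\chi+\varepsilon$ and the series with coefficients $\sum_{j\mid n}\chi(n/j)j^{k-1}$. Its constant terms are zero or unit multiples of $L(\chi^{-1},1-k)$.
\end{proof}

\begin{proposition}\label{prop:cotangent}
If $h_+=h_-=1$, then $\gp/\gp^2$ is presented by the generators $s,t,z$ and the relations $r_+,r_-$. Consequently, for $\gp_1=\ker\pi_1$, the module $\gp_1/\gp_1^2$ is presented by a $2\times2$ matrix of determinant $\Delta$.
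\end{proposition}
\begin{proof}
By Proposition \ref{prop:generators} and Lemma \ref{lem:relations}, we need only show that there are no further relations. In any relation, the coefficients of $s$ and $t$ are divisible by $\lambda_-$ and $\lambda_+$ respectively, by Lemma \ref{lem:eisenstein}. After subtracting multiples of $r_\pm$, the relation reads $\eta z=0$ with $\eta\in\cO$.

If $\eta\neq0$, then $\gp/\gp^2$ is finite, because $\lambda_\pm\neq0$. Then $\gp\T_\gp=0$, which is impossible since $X\in\gp$ is not a zero divisor. So $\eta=0$. For the last assertion, add the relation $s+t=0$.
\end{proof}

\subsection{The rank-$1$ criterion}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
If $c_f$ is a unit, then so are $h_\pm$ and $\Delta$, by \eqref{eq:values}. Proposition \ref{prop:cotangent} and Nakayama's lemma give $\gp_1=0$, that is, $\T_1=\cO$.

Conversely, suppose that $\T_1=\cO$. Then $\T=\Lambda$, and we identify $\gp/\gp^2$ with $\cO$ by the basis $X$. The classes of $s,t,z$ become elements of $\cO$ with $s+t=1$, and $r_\pm=0$ by Lemma \ref{lem:relations}. One of $s,t$ is a unit. The two cases are symmetric, so say that $t$ is a unit.

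The surjection $e_-$ kills $t$, so $\lambda_-h_-$ is a unit. The surjection $e_+$ kills $z$, so $\lambda_+h_+$ divides $z$. As $\lambda_+t=-o_+z$ and $\lambda_+\neq0$, it follows that $o_+h_+$ is a unit. Finally, the two relations give $\Delta t=\lambda_-o_+(s+t)=\lambda_-o_+$. Hence $c_f\sim\Delta h_+h_-$ is a unit.
\end{proof}

\subsection{Modularity}\label{sec:modularity}
The ring $R^\ord$ of \cite[\S2.3]{maksoud} is modeled on \cite{CE}. It classifies minimally ramified deformations of $\overline\chi\oplus1$, together with an ordinary line whose reduction is a fixed line that is not $G_\Q$-stable. The $\tau$-components of a generator of the line form a basis, unique up to a scalar. So $R^\ord$ is universal for lifts $G_\Q\to\GL_2(A)$ of $\diag(\overline\chi,1)$, over complete noetherian local $\cO$-algebras $A$ with residue field $\cO/(p)$, such that:
\begin{itemize}
\item $\tau$ maps to $\diag(-1,1)$;
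\item the restriction to $G_K$ is unramified outside $p$;
\item $G_p$ preserves the line spanned by $(1,1)$, and acts on the quotient by an unramified character $\delta$.
\end{itemize}
In particular, it is topologically generated by the entries of the universal lift.

\begin{proof}[Proof of Theorem \ref{thm:RT}]
We first check that $\T$ is a complete intersection. In case (a), this was shown in \S\ref{sec:structure}. In case (b), one of the relations $r_\pm$ eliminates $s$ or $t$, so $\gp=(X,z)$. Then $\T=\Lambda[z]$ is free and monogenic over $\Lambda$, hence a hypersurface. In case (c), we have $c_f\neq0$ by \cite{BDP}, and Proposition \ref{prop:cotangent} shows that $\gp_1/\gp_1^2$ and $\cO/\pi_1(\Ann\gp_1)$ have the same finite length. By the Wiles--Lenstra criterion \cite[Criterion I]{dSRS}, this equality means that $\T_1$ is a complete intersection, and then so is $\T$.

The action of $G_\Q$ on the basis $(v^-,v^+)$ of $H_0$ defines a map $R^\ord\to\T$. Let $\gp_R$ be the preimage of $\gp$. Modulo $\gp_R$, the universal lift $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is $\diag(\chi,1)$. So $\gp_R$ is generated by the values of $a-\chi$, $d-1$, $b$ and $c$. The proofs of Lemma \ref{lem:ribet}, of \eqref{eq:local} and \eqref{eq:diagonal}, and of Lemma \ref{lem:relations} apply unchanged to this lift. They show that $\gp_R=(s,t,z)$ and that $r_\pm\in\gp_R^2$.

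We therefore have surjections $P=\cO\lsem s,t,z\rsem\to R^\ord\to\T$. Let $J_R\subseteq J$ be the kernels of the maps from $P$ to these two rings. Let $W=\cO r_+\oplus\cO r_-$, a free module of linear forms of rank $2$. Taking linear terms maps $J$ onto $W$ by Proposition \ref{prop:cotangent}, and it maps $J_R$ onto $W$ by the previous paragraph.

Since $\T$ is a complete intersection of codimension $2$ in $P$, the ideal $J$ has two generators \cite[Theorem 21.2]{matsumura}. So the surjection $J/\gm_PJ\to W/pW$ is bijective. Hence $J_R$ surjects onto $J/\gm_PJ$, and $J_R=J$ by Nakayama's lemma.
\end{proof}

\end{document}
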